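\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\Zc{\mathcal{Z}}
\newcommand\Pc{\mathcal{P}}
\newcommand\Qc{\mathcal{Q}}
\newcommand\Abr{\operatorname{Abr}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title[The inverse theorem for $\F^\omega$-actions]{A short proof of the inverse theorem for the uniformity seminorms of $\F^\omega$-actions}
\author{Claude}
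\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a finite field of characteristic $p$. Bergelson, Tao and Ziegler proved that, for an ergodic action of $\F^\omega$, the universal characteristic factor of the seminorm $U^k$ is generated by phase polynomials of degree less than some $C(k)$, and that one can take $C(k)=k$ when $k\leq p$. We prove both statements by one short induction, starting from Host and Kra's description of these factors as abelian extensions. The main tools are a notion of type for which vertical differentiation and descent lose nothing, and a discrete Poincar\'e lemma. The argument also gives the sharp degree for $k=p+1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gowers--Host--Kra seminorms}

Our subject is the structure of ergodic actions of an infinite-dimensional vector space over a finite field. The basic objects make sense for any countable abelian group $G$.

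\begin{definition}[Systems and cubic measures]
A \emph{$G$-system} is a standard probability space $(X,\mu)$ with a measure-preserving action $(T_g)_{g\in G}$. Let $G$ act diagonally on $X^{[n]}:=X^{\{0,1\}^n}$. We write a point $(x_\omega)$ of $X^{[n+1]}$ as a pair $(a,b)$ of points of $X^{[n]}$, where $a$ lists the coordinates with $\omega_{n+1}=0$. Set $\mu^{[0]}:=\mu$. If $\mu^{[n]}=\int\mu_s\,ds$ is the ergodic decomposition, set
\begin{equation}\label{cubic}
\mu^{[n+1]}:=\int\mu_s\times\mu_s\,ds.
\end{equation}
\end{definition}

\begin{definition}[Uniformity seminorms]
For $k\geq1$ and $f\in L^\infty(X)$, let
\[
\|f\|_{U^k}^{2^k}:=\int\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}f(x_\omega)\,d\mu^{[k]},
\]
where $\mathcal C$ is complex conjugation and $|\omega|:=\omega_1+\dots+\omega_k$.
\end{definition}

These seminorms were introduced by Host and Kra \cite{hk} and are the ergodic counterparts of the norms of Gowers \cite{gowers}. By the mean ergodic theorem, the definition agrees with the recursive one by F{\o}lner averages used in \cite{btz}.

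\subsection{Universal characteristic factors}

An ergodic system $X$ has an increasing sequence of factors $\Zc_{<k}(X)$, characterised by the property that $\|f\|_{U^k}=0$ if and only if $\E(f\,|\,\Zc_{<k}(X))=0$ \cite[Lemma 4.3]{hk}. For $G=\Z$, the main theorem of \cite{hk} identifies them as inverse limits of nilsystems. For vector spaces, polynomials take the place of nilsystems.

\begin{definition}[Polynomials]
For a measurable function $F$ from $X$ to an abelian group, put $\partial_gF:=F\circ T_g-F$. We call $F$ a \emph{polynomial of degree less than $k$} if $\partial_{g_1}\cdots\partial_{g_k}F=0$ almost everywhere for all $g_1,\dots,g_k\in G$. A \emph{phase polynomial} of degree less than $k$ is a function $e^{2\pi iP}$, where $P$ is such a polynomial with values in $\R/\Z$. The factor generated by these phase polynomials is denoted $\Abr_{<k}(X)$.
\end{definition}

\subsection{Main result}

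Let $\F$ be a finite field of characteristic $p$, and let $\F^\omega$ be the direct sum of countably many copies of $\F$.

\begin{theorem}[High characteristic]\label{high}
Let $X$ be an ergodic $\F^\omega$-system and let $1\leq k\leq p+1$. Then $\Abr_{<k}(X)=\Zc_{<k}(X)$.
\end{theorem}

\begin{theorem}[General characteristic]\label{general}
For each $k\geq1$ there is $C(k)$, depending only on $k$, such that every ergodic $\F^\omega$-system $X$ satisfies
\[
\Abr_{<k}(X)\leq\Zc_{<k}(X)\leq\Abr_{<C(k)}(X).
\]
\end{theorem}

The phase polynomials of degree less than $k$ form a group, so their span is dense in $L^2(\Abr_{<k}(X))$. The theorems therefore have the following consequence.

\begin{corollary}[Inverse theorem]
If $X$ is an ergodic $\F^\omega$-system and $f\in L^\infty(X)$ has $\|f\|_{U^k}>0$, then $\int f\overline\phi\,d\mu\neq0$ for some phase polynomial $\phi$ of degree less than $C(k)$. For $k\leq p+1$ one can take $C(k)=k$.
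\end{corollary}

Theorem \ref{general}, and Theorem \ref{high} for $k\leq p$, are the main results of Bergelson, Tao and Ziegler \cite{btz}. Tao and Ziegler \cite{tz} deduced from them the inverse theorem for the Gowers norms on $\F^n$ in high characteristic. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{cgss} later gave a different proof of Theorem \ref{high}, based on the structure theory of cubic couplings and nilspaces. Their proof also covers $k=p+2$, which ours does not. Some restriction on $k$ is necessary: Jamneshan, Shalom and Tao \cite{jst-counter} showed that equality can fail for $p=2$ and $k=6$. In every characteristic, however, $\Zc_{<k}(X)$ has an extension generated by polynomials of degree less than $k$ \cite{cgss2,jst-towers}.

\subsection{Overview of the argument}

Each universal characteristic factor is an extension of the previous one by a compact abelian group. The task is to show that the cocycle defining this extension is a polynomial plus a coboundary. We keep the scheme of \cite{btz}, which goes back to Conze and Lesigne \cite{cl} and to \cite{hk}: differentiate along the fibres of an extension, apply an inductive hypothesis to the derivatives, integrate, and descend to the base. Three changes make the scheme short.

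First, we change the definition of type. In \cite{hk,btz}, a function has finite type if its alternating sum over cubes has an antiderivative for the diagonal action. We ask for one function on the cube space, called a \emph{potential}, which is an antiderivative on all sides of the cube at once. A potential is unique up to a constant. Vertical differentiation and descent then become direct computations, which lose nothing and need no cocycle equation (Section \ref{type-sec}). They replace the several descent lemmas, the quasi-cocycles and the good tuples of \cite[\S\S5, 8]{btz}.

Second, we show at the outset that the fibres have exponent $p$ (Section \ref{red-sec}). All functions can then take values in a discrete group. Digits and roots of polynomials are not needed, and the open mapping theorem replaces measurable selection.

Third, the integration is done by a single Poincar\'e lemma for weighted polynomials (Section \ref{int-sec}). As a result, Theorems \ref{high} and \ref{general} come from the same induction (Section \ref{proof-sec}). They differ only in how the hypotheses of that lemma are checked.

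Besides textbook facts, we quote two results. One is Proposition \ref{hk-prop}, the part of Host--Kra theory that holds for every countable abelian group, which is also the starting point of \cite{btz}. The other is the open mapping theorem for Polish groups. No lemma of \cite{btz} is assumed.

\begin{remark}[Sources]
From \cite{btz} we take the idea of inducting over functions that need not be cocycles, the condition on sums along lines in Theorem \ref{second}, and the two obstructions to integration in Lemma \ref{poincare}. Potentials are measurable relatives of the nilspace cocycles of Antol\'in Camarena and Szegedy \cite{cs}. The exponent of the fibres was determined in \cite{cgss} and \cite[Theorem 1.4]{jst-td}. Integration of cubic cocycles one coordinate at a time appears in \cite[\S2]{jst-counter}, and weight filtrations appear in \cite{jst-towers}. Lemma \ref{open} is modelled on \cite[Lemmas C.8, C.9]{hk} and \cite[\S6]{btz}.
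\end{remark}

\section{Derivatives and cubes}

As an additive group, $\F^\omega$ is isomorphic to $\F_p^\omega$, so we take $G=\F_p^\omega$. Fix an ergodic $G$-system $X$ and put $Z_j:=\Zc_{<j+1}(X)$. The letter $Y$ denotes a factor of $X$, and $\mu$ denotes its measure. Functions on a factor are identified with their pullbacks, and identities are meant almost everywhere. We regard $\F_p$ as the subgroup $\frac1p\Z/\Z$ of $\Q/\Z\subset\R/\Z$.

For an abelian group $A$, let $M(Y,A)$ be the group of measurable functions $Y\to A$. Let $\Pc_r=\Pc_r(Y,A)$ be the subgroup of polynomials of degree at most $r$. We allow real $r$, with $\Pc_r=\{0\}$ for $r<0$. By ergodicity, $\Pc_0$ consists of the constants. For a measure-preserving transformation $t$, put
\[
\partial_tF:=F\circ t-F,\qquad N_tF:=\sum_{i=0}^{p-1}F\circ t^i.
\]
If $t^p=\id$, then $N_t\partial_t=0$. We write $N_g$ for $N_{T_g}$.

A \emph{face} of $\{0,1\}^n$ is a subset obtained by fixing some of the coordinates. A \emph{side} is a face of codimension one, and a \emph{large face} is a side or the whole cube. For a face $\alpha$ and a function $F$ on $Y$, define a function on $Y^{[n]}$ by
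\[
d_\alpha F:=\sum_{\omega\in\alpha}(-1)^{|\omega|}F(y_\omega).
\]
We write $d^{[n]}F$ when $\alpha$ is the whole cube, and set $d_\emptyset F:=0$. Let $t^\beta$ be the transformation of $Y^{[n]}$ which applies $t$ at the vertices of the face $\beta$ and fixes the other coordinates. When it preserves $\mu^{[n]}$, we write $\partial_t^\beta$ for its difference operator, and we have
\begin{equation}\label{rule}
\partial_t^\beta d_\alpha F=d_{\alpha\cap\beta}\,\partial_tF.
\end{equation}

\begin{proposition}[Host--Kra]\label{hk-prop}\leavevmode
\begin{itemize}
\item[(i)] The measure $\mu^{[n]}$ is invariant under the symmetries of the cube, and its projection to an $m$-dimensional face is $\mu^{[m]}$. Factor maps send cubic measures to cubic measures.
\item[(ii)] For bounded functions $f_\omega$, one has $|\int\prod_\omega f_\omega(x_\omega)\,d\mu^{[n]}|\leq\prod_\omega\|f_\omega\|_{U^n}$.
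\item[(iii)] The factor $Z_0$ is trivial. For $j\geq1$, there is a compact metrisable abelian group $U$ such that $Z_j$ is the product $Z_{j-1}\times U$, with Haar measure on $U$ and an action of the form $T_g(y,u)=(T_gy,u+\theta_g(y))$.
\item[(iv)] The cubic measure on $Z_j^{[j]}$ is the product of the cubic measure on $Z_{j-1}^{[j]}$ and Haar measure on $U^{[j]}$.
\item[(v)] There is $S\in M(Z_{j-1}^{[j]},U)$ with $d^{[j]}\theta_g=\partial_gS$ for all $g\in G$.
\end{itemize}
\end{proposition}

In \cite{hk}, part (i) is Proposition 3.7, Corollary 3.8 and Lemma 4.5. Parts (ii)--(v) are Lemma 3.9 and Propositions 6.3, 4.7 and 6.4, respectively. They are written there for $\Z$, with proofs that apply to any countable abelian group; for the theory in that generality see \cite[\S2]{jst-cl} and \cite[Appendix A]{jst-td}.

\begin{lemma}[Basic facts about cubes]\label{cubes}
Let $\alpha$ be a face of $\{0,1\}^n$.
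\begin{itemize}
\item[(i)] If $\beta$ is a large face, then $T_g^\beta$ preserves $\mu^{[n]}$.
\item[(ii)] Suppose that a function on $Y^{[n]}$ is invariant under $T_g^\beta$ for all $g$ and all sides $\beta$ disjoint from $\alpha$. Then it depends only on the coordinates in $\alpha$. If it is invariant for all large faces $\beta$, then it is constant.
\item[(iii)] One has $d_\alpha F=0$ if and only if $F\in\Pc_{\dim\alpha-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{cubic} and symmetry.

For (ii), we may suppose that $\alpha$ lies in the side $\omega_n=0$. Write the points of $Y^{[n]}$ as $(a,b)$. The function is invariant under the action of $G$ on $b$. Since each $\mu_s$ in \eqref{cubic} is ergodic and $a$ determines $s$, it depends only on $a$. Now induct on $n$. For the last assertion, take $\alpha$ to be a vertex and use the ergodicity of $Y$.

For (iii), we may take $\alpha$ to be the whole cube. By \eqref{cubic}, the function $d^{[n+1]}F(a,b)=d^{[n]}F(a)-d^{[n]}F(b)$ vanishes exactly when $d^{[n]}F$ is invariant, that is, when $d^{[n]}\partial_gF=0$ for all $g$. Again induct on $n$.
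\end{proof}

\section{Reduction to polynomial coordinates}\label{red-sec}

Let $j\geq1$, $Y=Z_j$ and $Y'=Z_{j-1}$, so that $Y=Y'\times U$. Write $u\colon Y\to U$ for the vertical coordinate. For $v\in U$, the rotation $V_v(y,u):=(y,u+v)$ commutes with $G$. We write $\Delta_v$ and $\Delta_v^\alpha$ for the difference operators of $V_v$ and $V_v^\alpha$.

\begin{lemma}[Vertical rotations]\label{rot}\leavevmode
\begin{itemize}
\item[(i)] If $\alpha$ has codimension at most $j$, then $V_v^\alpha$ preserves $\mu^{[n]}$.
\item[(ii)] $\Delta_v\Pc_r\subset\Pc_{r-j}$.
\item[(iii)] $d^{[j+1]}u$ is a function on $(Y')^{[j+1]}$.
\item[(iv)] $pU=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $n\leq j$, use Proposition \ref{hk-prop}(iv) and project. If $t$ is an automorphism of the system $Y^{[n]}$, then $t\times t$ is an automorphism of $Y^{[n+1]}$. By induction and symmetry, this gives (i) for codimension exactly $j$. Larger faces are disjoint unions of such faces.

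(ii) Let $r\geq0$ be an integer and $F\in\Pc_r$. Apply $\Delta_v^\alpha$ to the identity $d^{[r+1]}F=0$, with $\alpha$ of codimension $\min(j,r+1)$, and use \eqref{rule} and Lemma \ref{cubes}(iii).

(iii) By Proposition \ref{hk-prop}(v), the function $\Psi:=d^{[j]}u-S$ on $Y^{[j]}$ is invariant. Thus $\Psi(a)=\Psi(b)$ on $Y^{[j+1]}$, which says that $d^{[j+1]}u(a,b)=S(a)-S(b)$.

(iv) Write $\mu^{[j-1]}=\int\mu_s\,ds$, and let $t$ apply $V_v$ at the vertex $0$ of $Y^{[j-1]}$. By (i), $t\times\id$ preserves $\mu^{[j]}$. Hence $f(ta)=f(b)=f(a)$ for every invariant function $f$ on $Y^{[j-1]}$, and so $t$ preserves almost every $\mu_s$.

Let $\psi$ be an eigenfunction of such a component $\mu_s$. Since $t$ commutes with $G$, we have $\psi\circ t=c\psi$ for a constant $c$. Since $pG=0$, the function $\psi^p$ is constant, so $c^p=1$. The invariant functions of $\mu_s\times\mu_s$ lie in the closed span of products of eigenfunctions. They are therefore fixed by $t^p\times\id$, and hence so is $\Psi$. But $\Psi\circ(t^p\times\id)=\Psi+pv$.
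\end{proof}

By (iv) and Pontryagin duality, $U=\F_p^I$, where $I$ is either $\{1,2,\dots\}$ or a finite initial segment of it. Let $e_i$ be the standard basis vectors and $u_i\colon Y\to\F_p$ the coordinates of $u$. We are free to replace $u$ by $u-F$ for any $F\in M(Y',U)$. This changes neither the rotations nor the conclusions of Lemma \ref{rot}.

\begin{definition}[Weight]
Let $w\geq j$ be an integer. The extension $Z_j\to Z_{j-1}$ \emph{has weight $w$} if $u$ can be chosen so that every $u_i$ is a polynomial of degree at most $w$.
\end{definition}

\begin{theorem}[First reduction]\label{first}
Let $j\geq1$.
\begin{itemize}
\item[(i)] The extension $Z_j\to Z_{j-1}$ has a weight that depends only on $p$ and $j$.
\item[(ii)] If $j\leq p$, there are $F_i\in M(Z_{j-1},\Q/\Z)$ such that each $u_i-F_i$ is a polynomial of degree at most $j$. If $j<p$, the extension has weight $j$.
\end{itemize}
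\end{theorem}

\begin{proof}[Proof of Theorems \ref{high} and \ref{general}, assuming Theorem \ref{first}]
Let $\phi$ be a phase polynomial of degree less than $k$. By Lemma \ref{cubes}(iii),
\[
\overline{\phi(x_0)}=\prod_{\omega\neq0}\mathcal C^{|\omega|}\phi(x_\omega)\qquad\text{on }X^{[k]}.
\]
Proposition \ref{hk-prop}(ii) then gives $|\int f\overline\phi\,d\mu|\leq\|f\|_{U^k}$ for all bounded $f$. Taking $f=\phi-\E(\phi\,|\,\Zc_{<k}(X))$, we get $f=0$. Thus $\Abr_{<k}(X)\leq\Zc_{<k}(X)$.

Conversely, $Z_j$ is generated by $Z_{j-1}$ and the functions $u_i$, or equally by $Z_{j-1}$ and the functions $u_i-F_i$. By induction on $j$, the factor $\Zc_{<k}(X)=Z_{k-1}$ is generated by polynomials of degree bounded in terms of $p$ and $k$, and of degree less than $k$ when $k\leq p+1$. For a given $k$, only finitely many primes satisfy $k>p+1$, so the bound can be taken independent of $p$.
\end{proof}

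\section{Functions of type $k$}\label{type-sec}

From now on $A$ is either $\F_p$ or $\Q/\Z$, with the discrete topology.

\begin{definition}[Potentials and type]
A \emph{$G$-function} on $Y$ is an arbitrary family $\rho=(\rho_g)_{g\in G}$ in $M(Y,A)$. For $F\in M(Y,A)$, the \emph{coboundary} $\partial F$ is the family $(\partial_gF)_{g\in G}$. Let $n,k,r\geq0$ be integers.
\begin{itemize}
\item An \emph{$n$-potential} for $\rho$ is a function $\sigma\in M(Y^{[n]},A)$ such that
\begin{equation}\label{potential}
\partial_g^\beta\sigma=d_\beta\rho_g\qquad\text{for all }g\in G\text{ and all large faces }\beta.
\end{equation}
\item $\rho$ has \emph{type $k$} if it has a $(k+1)$-potential.
\item $\rho$ \emph{splits in degree $r$} if there is $F\in M(Y,A)$ with $\rho_g-\partial_gF\in\Pc_{r-1}$ for all $g$.
\end{itemize}
\end{definition}

\begin{lemma}[Basic facts about potentials]\label{basic}
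Let $\sigma$ be an $n$-potential for $\rho$.
\begin{itemize}
\item[(i)] If $F\in M(Y,A)$ and $q_g\in\Pc_{n-2}$ for all $g$, then $\sigma-d^{[n]}F$ is an $n$-potential for $\rho-\partial F-q$.
\item[(ii)] Any other $n$-potential for $\rho$ differs from $\sigma$ by a constant.
\item[(iii)] The function $\sigma(a)-\sigma(b)$ is an $(n+1)$-potential for $\rho$. Thus type $k$ implies type $k+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{rule} and Lemma \ref{cubes}(iii), and part (ii) from Lemma \ref{cubes}(ii). For (iii), the equation for a large face $\beta\times\{0,1\}$ follows from that for $\beta$. The equations for the two remaining sides follow from that for $\{0,1\}^n$.
\end{proof}

\begin{theorem}[Second reduction]\label{second}
Let $j,k\geq0$, and suppose that $Z_l\to Z_{l-1}$ has weight $w_l$ for $1\leq l\leq j$. Let $\rho$ be a $G$-function of type $k$ on $Z_j$.
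\begin{itemize}
\item[(G)] If $A=\F_p$, then $\rho$ splits in a degree that depends only on $p,k,j$ and $w_1,\dots,w_j$.
\item[(H)] Suppose that $A=\Q/\Z$, that $k\leq p$, that $w_l=l$ for all $l$, and that $N_g\rho_g$ is constant for each $g$. Then $\rho$ splits in degree $k$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{first}, assuming Theorem \ref{second}]
Induct on $j$. For each $i$, the family $\rho=\partial u_i$ is a $G$-function on $Z_{j-1}$ with $N_g\rho_g=0$. By Lemma \ref{rot}(iii), it has the potential $d^{[j+1]}u_i$ on $Z_{j-1}^{[j+1]}$, so it has type $j$. If it splits in degree $r$ by means of a function $F_i$ on $Z_{j-1}$, then $u_i-F_i\in\Pc_r$. Hence (G) gives (i), with new coordinates $u_i-F_i$, and (H) gives the first assertion of (ii).

If $j<p$, then $p(u_i-F_i)=-pF_i$ is constant by Lemma \ref{lines}(ii). After subtracting a constant from $F_i$, we may assume that $F_i$ takes values in $\F_p$. The functions $u_i-F_i$ are then coordinates of degree at most $j$.
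\end{proof}

The next two lemmas describe how potentials behave in the extension $Y=Z_j\to Y'=Z_{j-1}$.

\begin{lemma}[Vertical differentiation]\label{diff}
Let $\sigma$ be an $n$-potential for $\rho$ on $Y$, let $v\in U$, and let $\alpha$ be a face of dimension $m\geq n-j$. Then $\Delta_v^\alpha\sigma$ depends only on the coordinates in $\alpha$. As a function on $Y^{[m]}$ it is, up to sign, an $m$-potential for $\Delta_v\rho$. If moreover $\Delta_v\rho_g-\partial_gF\in\Pc_{m-2}$ for all $g$, then $\Delta_v^\alpha\sigma-d_\alpha F$ is constant.
\end{lemma}

\begin{proof}
Applying $\Delta_v^\alpha$ to \eqref{potential} gives
\[
\partial_g^\beta\Delta_v^\alpha\sigma=d_{\alpha\cap\beta}\,\Delta_v\rho_g.
\]
When $\beta$ is disjoint from $\alpha$, the right side is zero, so Lemma \ref{cubes}(ii) gives the first claim. For the other $\beta$, the intersection $\alpha\cap\beta$ runs over the large faces of $\alpha$, which gives the second. The third follows from Lemma \ref{basic}(i) and (ii).
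\end{proof}

\begin{lemma}[Descent]\label{descent}
Let $\rho$ be a $G$-function on $Y'$, and let $\sigma\in M(Y^{[n]},A)$ be an $n$-potential for its pullback to $Y$. If $n\leq j$, assume also that $\Delta_v^{\{(1,\dots,1)\}}\sigma=0$ for all $v\in U$. Then $\sigma$ is a function on $(Y')^{[n]}$, and so is an $n$-potential for $\rho$ on $Y'$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,n\}$, let $\alpha_J$ be the face on which $\omega_i=1$ for all $i\in J$. We first show that $\Delta_v^{\alpha_J}\sigma=0$ whenever $|J|\leq j$. If $|J|=n$, this is assumed. Otherwise we may permute the coordinates so that $\alpha_J=\alpha'\times\{0,1\}$. By Lemma \ref{diff} with $F=0$, the function $\Delta_v^{\alpha_J}\sigma$ is a constant $\gamma$.

Write $\mu^{[n-1]}=\int\mu_s\,ds$, and consider
\[
\tau(a,b,c):=\sigma(a,b)+\sigma(b,c)-\sigma(a,c)
\]
with respect to the measure $\int\mu_s\times\mu_s\times\mu_s\,ds$. By \eqref{potential}, moving the first argument of $\sigma(a,b)$ by $g$ adds $d^{[n-1]}\rho_g(a)$, and moving the second subtracts $d^{[n-1]}\rho_g(b)$. So $\tau$ is invariant under the action of $G$ on each of $a,b,c$ separately. It is thus an invariant function of $a$ alone.

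Next, let $\beta$ be a side of $\{0,1\}^{n-1}$. Applying $T_g^\beta$ to both arguments of $\sigma(a,b)$ adds $d_\beta\rho_g(a)-d_\beta\rho_g(b)$, and these terms cancel in $\tau$. By Lemma \ref{cubes}(ii), $\tau$ is constant. On the other hand, applying the automorphism $V_v^{\alpha'}$ to all of $a,b,c$ adds $\gamma+\gamma-\gamma$ to $\tau$. Hence $\gamma=0$.

Now expand the vertical coordinates of a point of $Y^{[n]}$ as
\[
u(y_\omega)=\sum_Jc_J1_{\alpha_J}(\omega),\qquad c_J\in U.
\]
By M\"obius inversion, $c_J=\pm d_\beta u$ for a face $\beta$ of dimension $|J|$. For $|J|>j$, this is a function on $(Y')^{[n]}$ by Lemma \ref{rot}(iii). A point of $Y^{[n]}$ is therefore specified by its image in $(Y')^{[n]}$ and by the $c_J$ with $|J|\leq j$. The map $V_v^{\alpha_J}$ adds $v$ to $c_J$ and changes nothing else. These maps preserve both $\mu^{[n]}$ and $\sigma$. So these $c_J$ are Haar distributed over $(Y')^{[n]}$, and $\sigma$ does not depend on them.
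\end{proof}

\section{Vertical integration}\label{int-sec}

We continue with $Y=Y'\times U$ and $U=\F_p^I$, and write $\Delta_i:=\Delta_{e_i}$ and $N_i:=N_{V_{e_i}}$. The subgroups $U_{>m}:=\{v:v_i=0\text{ for }i\leq m\}$ form a base of neighbourhoods of $0$ in $U$. With the norm $\|F\|:=\mu(F\neq0)$, the group $M(Y,A)$ is Polish, $U$ acts on it continuously by isometries, and each $\Pc_r$ is closed.

\subsection{Integration along an open subgroup}

\begin{lemma}[Open subgroups]\label{open}\leavevmode
\begin{itemize}
\item[(i)] Let $m\geq0$, and let $v\mapsto F_v$ be a continuous map $U_{>m}\to M(Y,A)$ with $F_{v+v'}=F_v+F_{v'}\circ V_v$. Then there is $F\in M(Y,A)$ with $F_v=\Delta_vF$ for all $v\in U_{>m}$.
\item[(ii)] Suppose that $\Delta_v\rho$ splits in degree $r$ for every $v\in U$. Then there are $m$ and $F\in M(Y,A)$ with $\Delta_v(\rho_g-\partial_gF)\in\Pc_{r-1}$ for all $v\in U_{>m}$ and $g\in G$.
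\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $Y=W\times U_{>m}$ and take a jointly measurable version of $F_v$. By Fubini's theorem, there is $v_0$ such that
\[
F_{v+v'}(y,v_0)=F_v(y,v_0)+F_{v'}(y,v_0+v)
\]
for almost all $(y,v,v')$. Put $F(y,v_0+v):=F_v(y,v_0)$. Then $\Delta_{v'}F=F_{v'}$ for almost every $v'$, and by continuity for every $v'$.

(ii) Let $H$ be the set of pairs $(v,F)\in U\times M(Y,A)$ such that $\Delta_v\rho_g-\partial_gF\in\Pc_{r-1}$ for all $g$. This set is closed, and is a Polish group under the law
\[
(v,F)(v',F'):=(v+v',F+F'\circ V_v).
\]
The projection $H\to U$ is onto and has kernel $\{0\}\times\Pc_r$. A continuous surjective homomorphism of Polish groups is open \cite[Theorem 1.2.6]{bk}. So for every $\varepsilon>0$, all $v$ close enough to $0$ have a lift $(v,F_v)\in H$ with $\|F_v\|<\varepsilon$.

Choose $m$ so that this holds on $U_{>m}$ with $\varepsilon=2^{-r}/3$. By Lemma \ref{poly}(i), a non-zero element of $\Pc_r$ has norm at least $3\varepsilon$. Hence the small lift $F_v$ is unique, which implies that $F_v\to0$ as $v\to0$. For the same reason, the element $F_{v+v'}-F_v-F_{v'}\circ V_v$ of $\Pc_r$ is zero. It follows that $v\mapsto F_v$ is continuous, and (i) provides the required $F$.
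\end{proof}

\subsection{Integration along the remaining directions}

Suppose now that every $u_i$ has degree at most $w$, where $w\geq j$.

\begin{definition}[Weighted polynomials]
For real $r$, let $\Qc_r$ be the group of finite sums of functions $u^aP$, where $u^a=\prod_iu_i^{a_i}$ is a monomial of degree $|a|$ and $P\in\Pc_{r-w|a|}(Y',\F_p)$.
\end{definition}

Clearly $u_i\Qc_r\subset\Qc_{r+w}$ and $\Delta_i\Qc_r\subset\Qc_{r-w}$, and the substitution $u_i=0$ preserves $\Qc_r$. By Lemma \ref{poly}(ii), we also have $\Qc_r\subset\Pc_r(Y,\F_p)$.

\begin{lemma}[Taylor expansion]\label{taylor}\leavevmode
\begin{itemize}
\item[(i)] Let $R\in M(Y,A)$ and $J\subset I$. If $\Delta_iR\in\Qc_{r-w}$ for all $i\in J$, then $R$ is the sum of an element of $\Qc_r$ and a function that does not depend on $(u_i)_{i\in J}$.
\item[(ii)] $\Pc_r(Y,\F_p)\subset\Qc_{rw/j}$.
\end{itemize}
\end{lemma}

\begin{proof}
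(i) If $J$ is infinite, then $\|\Delta_iR\|\to0$ as $i\to\infty$. By Lemma \ref{poly}(i), $\Delta_iR=0$ for all large $i\in J$. By continuity, $R$ is invariant under the closed subgroup generated by those $e_i$. So we may assume that $J$ is finite.

Read each $u_i$ as an integer in $[0,p)$. Newton's interpolation formula gives
\[
R=\sum_{a\in\{0,\dots,p-1\}^J}\ \prod_{i\in J}\binom{u_i}{a_i}\cdot(\Delta^aR)\big|_{u_i=0\ (i\in J)},\qquad\Delta^a:=\prod_{i\in J}\Delta_i^{a_i}.
\]
The term $a=0$ does not depend on $(u_i)_{i\in J}$. For $a\neq0$ we have $\Delta^aR\in\Qc_{r-w|a|}$, and $\binom{u_i}{a_i}$ is a polynomial of degree $a_i$ in $u_i$ over $\F_p$. Hence all the other terms lie in $\Qc_r$.

(ii) We may take $r$ to be an integer and induct on it, the case $r<0$ being trivial. If $R\in\Pc_r(Y,\F_p)$, then $\Delta_iR\in\Pc_{r-j}(Y,\F_p)\subset\Qc_{rw/j-w}$ for all $i$, by Lemma \ref{rot}(ii). By (i), $R=Q+R'$ with $Q\in\Qc_{rw/j}$ and $R'\in M(Y',\F_p)$. As $w\geq j$, the function $R'=R-Q$ has degree at most $rw/j$, so it lies in $\Qc_{rw/j}$ too.
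\end{proof}

\begin{lemma}[Poincar\'e lemma]\label{poincare}
Let $(F_i)_{i\in I}$ be functions in $M(Y,A)$, all but finitely many of them zero. Suppose that for some $K$ and all $i,l\in I$,
\begin{equation}\label{closed}
\Delta_iF_l-\Delta_lF_i\in\Qc_{K-2w},\qquad N_iF_i\in\Qc_{K-pw}.
\end{equation}
Then there is $F\in M(Y,A)$ with $F_i-\Delta_iF\in\Qc_{K-w}$ for all $i$.
\end{lemma}

\begin{proof}
Neither the hypothesis nor the conclusion is affected if we subtract a family $(\Delta_iF)_{i\in I}$, or if we change one $F_i$ by an element of $\Qc_{K-w}$. For the latter, note that $N_i=\Delta_i^{p-1}$ on $\F_p$-valued functions, by Lemma \ref{lines}(i). We use these two moves to make every $F_i$ zero.

Let $m$ be the largest index with $F_m\neq0$. For $i>m$, \eqref{closed} gives $\Delta_iF_m\in\Qc_{K-2w}$. By Lemma \ref{taylor}(i), we may assume that $F_m$ does not depend on $(u_i)_{i>m}$. Next subtract from $F_m$ the function
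\[
1_{\{u_m=0\}}N_mF_m=(1-u_m^{p-1})N_mF_m\in\Qc_{K-w},
\]
after which $N_mF_m=0$. Then $F:=\sum_{0\leq t<u_m}F_m|_{u_m=t}$ satisfies $\Delta_mF=F_m$, and $\Delta_iF=0$ for $i>m$. Subtracting $(\Delta_iF)_{i\in I}$ makes $F_i=0$ for all $i\geq m$. Now induct on $m$.
\end{proof}

\section{Solving the Conze--Lesigne equation}\label{proof-sec}

We now prove Theorem \ref{second}, by induction on $j$ and, for fixed $j$, on $k$. In case (G), ``bounded'' means bounded in terms of $p,k,j$ and $w_1,\dots,w_j$. Let $\sigma$ be a $(k+1)$-potential for $\rho$.

If $j=0$, then $\sigma$ is constant. So $d_\beta\rho_g=0$ for each side $\beta$, and $\rho_g\in\Pc_{k-1}$ as required.

Let $j\geq1$, and put $Y=Z_j$, $Y'=Z_{j-1}$ and $w=w_j$. It suffices to find a decomposition
\begin{equation}\label{goal}
\rho=\partial F+Q+\rho',\qquad Q_g\in\Pc_{k'-1}(Y,\F_p),\qquad\rho'\text{ of type }k'\text{ on }Y',
\end{equation}
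where $k'$ is bounded in case (G) and $k'=k$ in case (H). Indeed, in case (H), Lemma \ref{lines}(i) shows that $N_g\rho'_g=N_g\rho_g-\partial_g^{p-1}Q_g$, and this is constant because $k\leq p$. So in both cases the inductive hypothesis applies to $\rho'$ on $Z_{j-1}$, and the theorem follows for $\rho$.

\subsection{The case $k<j$}

The vertex $\alpha=\{(1,\dots,1)\}$ has codimension $k+1\leq j$. By Lemma \ref{diff}, $\Delta_v^\alpha\sigma=d_\alpha F_v$ for a function $F_v$ with $\partial F_v=\Delta_v\rho$. The first equation shows that $v\mapsto F_v$ is continuous and that $F_{v+v'}=F_v+F_{v'}\circ V_v$. By Lemma \ref{open}(i), $F_v=\Delta_vF$ for some $F$ and all $v\in U$.

Now $\rho':=\rho-\partial F$ is $U$-invariant, and its potential $\sigma-d^{[k+1]}F$ is annihilated by every $\Delta_v^\alpha$. Lemma \ref{descent} gives \eqref{goal} with $Q=0$ and $k'=k$.

\subsection{Reduction to finitely many directions}

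From now on $k\geq j$. By Lemma \ref{diff}, each $\Delta_v\rho$ has type $k-j$, and in case (H) we have $N_g\Delta_v\rho_g=0$. By the induction on $k$, each $\Delta_v\rho$ splits in degree $r$, where $r$ is bounded in case (G) and $r=k-j$ in case (H).

We are free to subtract a coboundary from $\rho$, adjusting $\sigma$ by Lemma \ref{basic}(i). By Lemma \ref{open}(ii), we may therefore assume that the Conze--Lesigne equations
\begin{equation}\label{cl}
\Delta_i\rho_g=\partial_gF_i+q_{i,g},\qquad q_{i,g}\in\Pc_{r-1}\qquad(i\in I,\ g\in G)
\end{equation}
hold with only finitely many $F_i$ non-zero. Put $\kappa_{il}:=\Delta_iF_l-\Delta_lF_i$. Since $\Delta_i\Delta_l=\Delta_l\Delta_i$ and $N_i\Delta_i=0$, equation \eqref{cl} gives
\begin{equation}\label{obstructions}
\partial_g\kappa_{il}=\Delta_lq_{i,g}-\Delta_iq_{l,g},\qquad\partial_gN_iF_i=-N_iq_{i,g}.
\end{equation}
We claim that the $F_i$ can be chosen so that
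\begin{equation}\label{claim}
\text{\eqref{closed} holds, and }q_{i,g}\in\Pc_{K-w-1}(Y,\F_p)\text{ for all }i,g,
\end{equation}
where $K$ is bounded in case (G) and $K=k$ in case (H).

\subsection{The general characteristic case}

Here all functions take values in $\F_p$. By \eqref{obstructions}, both $\kappa_{il}$ and $N_iF_i$ lie in $\Pc_r$, and so in $\Qc_{rw}$ by Lemma \ref{taylor}(ii). Thus \eqref{claim} holds with $K:=(r+p)w$.

\subsection{The high characteristic case}

Here $w=j$, and $q_{i,g}$ has degree at most $k-j-1\leq p-2$. Applying $N_g$ to \eqref{cl} gives $N_gq_{i,g}=0$. By Lemma \ref{lines}(iii),
\[
N_iq_{i,g}=pq_{i,g}=N_gq_{i,g}=0.
\]
So $q_{i,g}$ takes values in $\F_p$, and $N_iF_i$ is constant by \eqref{obstructions}. As $\Q/\Z$ is divisible, we can subtract a constant from each non-zero $F_i$ so that $N_iF_i=0$.

Choose two faces $\alpha,\alpha'$ of $\{0,1\}^{k+1}$, each of codimension $j$, which meet in a face of dimension $\max(k+1-2j,0)$. By Lemma \ref{diff}, the functions $\Delta_{e_i}^\alpha\sigma-d_\alpha F_i$ and $\Delta_{e_l}^{\alpha'}\sigma-d_{\alpha'}F_l$ are constant. Hence
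\[
d_{\alpha\cap\alpha'}\Delta_lF_i=\Delta_{e_l}^{\alpha'}\Delta_{e_i}^\alpha\sigma=\Delta_{e_i}^\alpha\Delta_{e_l}^{\alpha'}\sigma=d_{\alpha\cap\alpha'}\Delta_iF_l,
\]
and Lemma \ref{cubes}(iii) gives $\kappa_{il}\in\Pc_{k-2j}$. Since $k-2j\leq p-2$, Lemma \ref{lines}(iii) gives
\[
p\kappa_{il}=N_i\kappa_{il}=-\Delta_lN_iF_i=0.
\]
Thus $\kappa_{il}\in\Pc_{k-2j}(Y,\F_p)$, and this group lies in $\Qc_{k-2j}$ by Lemma \ref{taylor}(ii). This proves \eqref{claim} with $K=k$.

\subsection{Integration and descent}

We return to treating both cases together. Let $F$ be the function given by Lemma \ref{poincare}. By \eqref{cl} and \eqref{claim},
\[
\Delta_i(\rho_g-\partial_gF)=q_{i,g}+\partial_g(F_i-\Delta_iF)\in\Pc_{K-w-1}(Y,\F_p)
\]
for all $i$ and $g$. Using Lemma \ref{taylor}(ii) and then Lemma \ref{taylor}(i) with $J=I$, we can write
\[
\rho_g-\partial_gF=Q_g+\rho'_g,\qquad\rho'_g\in M(Y',A),\qquad Q_g\in\Qc_L,
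\]
where $L:=(K-w-1)w/j+w$. Put $k':=\max(k,\lceil L\rceil+1)$. In case (G) this is bounded. In case (H) we have $L=k-1$, so $k'=k$.

By Lemma \ref{basic}(iii) and (i), $\rho'$ has type $k'$ on $Y$. Since $k'+1>j$, Lemma \ref{descent} shows that it has type $k'$ on $Y'$. This establishes \eqref{goal}, and completes the proof of Theorem \ref{second}, and with it the proofs of Theorems \ref{high} and \ref{general}. \qed

\appendix

\section{Polynomials in finite characteristic}

We record the elementary facts used above; compare \cite[Appendices C, D]{btz}. Here $Y$ is ergodic and $A$ is $\F_p$ or $\Q/\Z$.

\begin{lemma}[Separation and products]\label{poly}\leavevmode
\begin{itemize}
\item[(i)] If $P\in\Pc_r(Y,A)$ is non-zero, then $\mu(P\neq0)\geq2^{-r}$.
\item[(ii)] If $P\in\Pc_r(Y,\F_p)$ and $P'\in\Pc_{r'}(Y,\F_p)$, then $PP'\in\Pc_{r+r'}(Y,\F_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
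Part (i) is clear if $P$ is constant. Otherwise some $\partial_gP$ is non-zero, and we induct on $r$ using $\mu(\partial_gP\neq0)\leq2\mu(P\neq0)$. Part (ii) follows by induction on $r+r'$ from the identity $\partial_g(PP')=(\partial_gP)(P'\circ T_g)+P\,\partial_gP'$.
\end{proof}

\begin{lemma}[Sums along lines]\label{lines}
Let $t$ be a measure-preserving transformation of $Y$ with $\partial_t\Pc_r\subset\Pc_{r-1}$ for all $r$, such as $T_g$ or $V_v$.
\begin{itemize}
\item[(i)] $N_t=\partial_t^{p-1}$ on $M(Y,\F_p)$.
\item[(ii)] If $P\in\Pc_{p-1}(Y,A)$, then $pP$ is constant.
\item[(iii)] If $P\in\Pc_{p-2}(Y,A)$, then $N_tP=pP$.
\end{itemize}
\end{lemma}

\begin{proof}
By the binomial theorem,
\[
N_t=p+\binom p2\partial_t+\dots+\binom p{p-1}\partial_t^{p-2}+\partial_t^{p-1}.
\]
All coefficients but the last are multiples of $p$. This gives (i). It also shows that $N_tP=pP$ whenever $P\in\Pc_{p-2}$ and $pP$ is constant, so (ii) implies (iii).

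To prove (ii), induct on the degree of $P$. The derivative $\partial_gP$ lies in $\Pc_{p-2}$, and $p\,\partial_gP$ is constant by induction. Therefore $\partial_g(pP)=N_g\partial_gP=0$ for all $g$, and $pP$ is constant by ergodicity.
\end{proof}

\end{document}
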